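\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\Hf}{H_{\rm f}}
\newcommand{\Pf}{P_{\rm f}}
\newcommand{\Pg}{P_{\rm g}}
\newcommand{\mph}{m_{\rm ph}}
\newcommand{\vp}{\widehat\varphi}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Two-fold degeneracy of the Pauli-Fierz ground state\\
by removal of the softest photon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hiroshima and Spohn proved that the Pauli-Fierz Hamiltonian of a spin $1/2$
electron at fixed total momentum has a two-dimensional ground state space,
if the photons are massive and the charge and the momentum are small.
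We give a short self-contained proof. One quadratic form inequality,
obtained by removing the softest photon from a state, shows both that a
ground state exists and that the degeneracy is at most two. Kramers' theorem
supplies the second state. The proof covers the original range of
parameters, identifies the angular momenta as $\pm1/2$, and gives an explicit
threshold for the charge which is independent of the photon mass.
\end{abstract}

\section{Introduction and main results}

A bare electron of given momentum has two spin states. The radiation field
surrounds it with a cloud of photons. To treat the dressed electron again as
a particle of spin $1/2$, for instance in order to define its $g$-factor, one
has to know that the number of states is still two. Hiroshima and Spohn
\cite{HS} proved this for weak coupling. In this note we derive their theorem
from an elementary inequality, without locating the essential spectrum and
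without estimating the number of photons.

We begin with the model. The Hilbert space at fixed total momentum is
$\cH=\C^2\otimes\cF$, with $\cF$ the symmetric Fock space over
$L^2(\R^3\times\{1,2\})$ and $\Omega$ its vacuum. Field energy, field momentum
and vector potential are
\[
\Hf=\sum_{j=1,2}\int\omega(k)\,a^*(k,j)a(k,j)\,dk,\qquad
\Pf=\sum_{j=1,2}\int k\,a^*(k,j)a(k,j)\,dk,
\]
\[
A_\varphi=\sum_{j=1,2}\int\frac{\vp(k)}{\sqrt{2\omega(k)}}\,e_j(k)
\bigl(a^*(k,j)+a(k,j)\bigr)\,dk,
\]
where $e_1(k),e_2(k),k/|k|$ is a measurable orthonormal frame of $\R^3$.
We assume that $\omega$ and $\vp$ are real and rotation invariant, that
$\omega$ is continuous, and that
\[
\omega(k)\ge\omega_0>0,\qquad \int\frac{|\vp(k)|^2}{\omega(k)}\,dk<\infty .
\]
These conditions are among those of \cite{HS}. The main example is
$\omega(k)=(|k|^2+\mph^2)^{1/2}$ with $\mph>0$.

Let $\sigma$ be the vector of Pauli matrices, $e$ the charge and $p\in\R^3$ the
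total momentum. The fiber at $p$ of the Pauli-Fierz Hamiltonian is
\[
H_p=\tfrac12D_p^2+\Hf,\qquad D_p=\sigma\cdot(p-\Pf-eA_\varphi).
\]
We never expand the square, so the magnetic field will not appear.
The precise definition of $H_p$ is through the form
\[
q_p(\psi)=\tfrac12\|D_p\psi\|^2+\|\Hf^{1/2}\psi\|^2,\qquad
\psi\in\cQ=D(|\Pf|)\cap D(\Hf^{1/2}).
\]
Since $A_\varphi$ is bounded relative to $\Hf^{1/2}$, the form norm is
equivalent to the one at $e=0$. Hence $q_p$ is closed for every $e$, and the
vectors with bounded photon number and bounded photon momenta are a form core.
In \cite{HS} the Kato-Rellich theorem is used instead, for $|e|$ below some
$e^*$. The resulting operator is essentially self-adjoint on these vectors and
agrees with ours on them, so it is the same operator.

Let $E(p)=\inf\operatorname{Spec}(H_p)\ge0$, and let $\Pg$ be the projection
onto $\ker(H_p-E(p))$. For fixed $p$, the energy needed to produce a free photon
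of momentum $k$, and its infimum, are
\[
\delta(k)=E(p-k)+\omega(k)-E(p),\qquad \Delta(p)=\inf_{k\in\R^3}\delta(k).
\]
If $\Delta(p)>0$, we measure the strength of the coupling by
\begin{equation}\label{eta}
\eta(p)=18\,e^2E(p)\,\sup_{t>0}\ \frac1t\int_{\delta(k)\le t}
\frac{|\vp(k)|^2}{\omega(k)\,\delta(k)}\,dk .
\end{equation}

\begin{theorem}\label{main}
If $\Delta(p)>0$ and $\eta(p)<1$, then $\Tr\Pg=2$. The rest of the spectrum of
$H_p$ lies at least $\gamma=\frac12(1-\eta(p))\Delta(p)$ above $E(p)$.
\end{theorem}

Let us compare the assumptions with those of \cite[Theorem 1.1]{HS}, namely
$\Delta(p)>0$ and $|e|<e_0$. By \cite[Section 2.3]{HS} the latter stands for
$|e|<e^*$ together with
\begin{equation}\label{theta}
3e^2\theta(p)<1,\qquad
\theta(p)=2\int\frac{|k|^2/4+6E(p)}{\delta(k)^2}\,
\frac{|\vp(k)|^2}{\omega(k)}\,dk .
\end{equation}
Using $1/t\le1/\delta(k)$ in \eqref{eta} we get
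$\eta(p)\le\frac32e^2\theta(p)<\frac12$. Thus Theorem~\ref{main} contains the
theorem of Hiroshima and Spohn. They also remark that $e_0$ is independent of
$\mph$. This cannot be read off from \eqref{theta}: Lemma~\ref{energy} below
gives $\theta(p)\ge3E(p)\int|\vp|^2\omega^{-3}dk$, and for their form factors
this integral diverges as $\mph\to0$. There is no such divergence in
\eqref{eta}. In Section~\ref{mass} we verify both hypotheses of
Theorem~\ref{main} for $|p|\le p_0<1$ and $|e|<e_0$, with $e_0$ depending only on
$p_0$ and $\vp$.

The shortest earlier proof known to us has four steps. A ground state exists
because the essential spectrum begins at $E(p)+\Delta(p)$. This is a theorem of
HVZ type, which goes back to Fr\"ohlich \cite{F} and is quoted in \cite{HS}.
Next, the pull-through formula bounds the photon number of a ground state.
The resulting overlap with the vacuum bounds $\Tr\Pg$ from above, as in
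\cite{BFS}. Finally, the lower bound follows from Kramers' theorem. This last
argument is due to Loss, Miyao and Spohn \cite{MS,LMS} and replaces a series
expansion in \cite{HS}; an alternative based on rotations is given in \cite{H}.
Results uniform in an infrared cutoff have been obtained by multiscale
analysis, as part of much more detailed studies of the mass shell. Chen
\cite{C} uses the renormalization group. Pizzo's iteration \cite{P} is used in
\cite{CFP} for the spinless model and in \cite{KM} for the semi-relativistic one.

We keep the fourth step and replace the first three by the inequality
\begin{equation}\label{key}
q_p(\psi)\ge\bigl(E(p)+\gamma\bigr)\|\psi\|^2
\qquad\text{for all }\psi\in\cQ\text{ orthogonal to }\C^2\otimes\Omega .
\end{equation}
The reason for \eqref{key} is simple. Such a state contains a photon, hence a
softest one, where softness is measured by $\delta$. If this photon has
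momentum $k$, it carries the energy $\omega(k)$, and what remains has energy at
least $E(p-k)$. The sum is $E(p)+\delta(k)$. Errors arise only when the
interaction creates or annihilates the softest photon, and they are controlled
by the Schwarz inequality.

Removing the first point of an ordered configuration is a known operation. It
is the adapted gradient of quantum stochastic calculus \cite{AL}, and
\eqref{iso} below is the isometry of the It\^o-Clark-Ocone representation.
Ordering photons by energy is the principle behind \cite{P}, and restricting a
fiber Hamiltonian to the complement of the vacuum is familiar from polaron
models, see e.g.\ \cite{S}. We have not found the present derivation of
\eqref{key} in the literature.

The inequality also gives the second theorem of \cite{HS}. Let $n=p/|p|$, or any
unit vector if $p=0$, and let $R_\alpha$ be the rotation about $n$ by the angle
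$\alpha$. It acts on a one-photon state $f$, regarded as the vector field
$F(k)=\sum_jf(k,j)e_j(k)$, by $F\mapsto R_\alpha F(R_\alpha^{-1}\,\cdot\,)$.
With $\Gamma$ denoting second quantization, the total angular momentum $n\cdot J$
is the generator of
\[
U_\alpha=e^{-i\alpha\,n\cdot J}=e^{-i\alpha\,n\cdot\sigma/2}\otimes\Gamma(R_\alpha).
\]
Conjugation by $U_\alpha$ rotates the vectors $\sigma$, $\Pf$ and $A_\varphi$ in
the same way, and $R_\alpha p=p$. So $U_\alpha$ commutes with $D_p$ and $\Hf$, and
hence with $H_p$.

\begin{theorem}\label{ang}
Under the assumptions of Theorem~\ref{main}, $\Pg\cH$ has an orthogonal basis
$\psi_+,\psi_-$ with $n\cdot J\,\psi_\pm=\pm\frac12\psi_\pm$.
\end{theorem}

\section{Spectral properties}

\subsection{Upper bound and existence}

We fix $p$ and write $E=E(p)$. The first lemma records two standard
consequences of the variational principle.

\begin{lemma}\label{energy}
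For all $p,k\in\R^3$,
\[
\bigl|\sqrt{2E(p-k)}-\sqrt{2E(p)}\bigr|\le|k|,\qquad E(p-k)\le E(p)+\omega(k).
\]
In particular $\delta$ is continuous and $\delta\le2\omega$.
\end{lemma}

\begin{proof}
The first bound follows from the triangle inequality, since $\sqrt{2q_p(\psi)}$
is the norm of $(D_p\psi,\sqrt2\Hf^{1/2}\psi)\in\cH\oplus\cH$ and
$\|D_p\psi-D_{p-k}\psi\|=|k|\,\|\psi\|$.

For the second we add a photon of momentum $-k$. Let $\phi$ be a unit vector in
the form core described above, and let $f_m$ be the normalized indicator function
of $\{(k',1):|k'+k|\le1/m\}$. The $f_m$ concentrate at $-k$ and tend weakly to
zero. So the commutation relations give, in norm as $m\to\infty$,
\begin{align*}
D_{p-k}\,a^*(f_m)\phi&=a^*(f_m)D_p\phi+o(1),\\
\Hf\,a^*(f_m)\phi&=a^*(f_m)(\Hf+\omega(k))\phi+o(1).
\end{align*}
For $\chi,\chi'$ of bounded photon number we have $a(f_m)\chi\to0$, and therefore
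$(a^*(f_m)\chi,a^*(f_m)\chi')\to(\chi,\chi')$. Thus $\|a^*(f_m)\phi\|\to1$ and
$q_{p-k}(a^*(f_m)\phi)\to q_p(\phi)+\omega(k)$. Now take the infimum over $\phi$.
\end{proof}

We denote photon modes by $x=(k,j)$ or by $y$, and write
$\int dx=\sum_j\int dk$ and $\delta(x)=\delta(k)$. A vector $\psi\in\cH$ is regarded
as a $\C^2$-valued function of finite sets $S$ of modes, by
$\psi(\{x_1,\dots,x_N\})=\sqrt{N!}\,\psi^{(N)}(x_1,\dots,x_N)$. Its vacuum component
is $\psi(\emptyset)$. With the Hermitian matrices
$g(x)=e\,\vp(k)(2\omega(k))^{-1/2}\,\sigma\cdot e_j(k)$, of norm $|g(x)|$, we have
$D_p=\sigma\cdot(p-\Pf)-a^*(g)-a(g)$, where
\begin{equation}\label{aa}
(a^*(g)\psi)(S)=\sum_{y\in S}g(y)\psi(S\setminus\{y\}),\qquad
(a(g)\psi)(S)=\int g(y)\psi(S\cup\{y\})\,dy .
\end{equation}

Order the modes lexicographically according to $(\delta(k),k_1,k_2,k_3,j)$. This
is a measurable total order $\prec$, and $y\prec x$ implies
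$\delta(y)\le\delta(x)$. We write $x\prec S$ if $x$ precedes every element of $S$,
and define
\[
(\Pi_x\psi)(S)=1_{x\prec S}\,\psi(S),\qquad
\psi_x(S)=1_{x\prec S}\,\psi(S\cup\{x\}).
\]
Thus $\psi_x\in\cH$ is what remains of $\psi$ when its softest photon is found in
the mode $x$ and removed. By the symmetry of the wave functions,
$\|\psi\|^2=\sum_N\int_{x_1\prec\dots\prec x_N}|\psi(\{x_1,\dots,x_N\})|^2$.
Integrating over $x_1$ last, we obtain
\begin{equation}\label{iso}
\|\psi\|^2=|\psi(\emptyset)|^2+\int\|\psi_x\|^2\,dx .
\end{equation}

\begin{lemma}\label{gap}
If $\Delta(p)>0$ and $\eta(p)<1$, then \eqref{key} holds.
\end{lemma}

\begin{proof}
Let $\psi\in\cQ$ with $\psi(\emptyset)=0$. We have
$(\Pf\psi)_x=(\Pf+k)\psi_x$ and $(\Hf^{1/2}\psi)_x=(\Hf+\omega(k))^{1/2}\psi_x$.
So by \eqref{iso} $\psi_x\in\cQ$ for almost every $x$, and, as $\delta\le2\omega$,
\[
W=\int\delta(x)\|\psi_x\|^2\,dx\quad\text{satisfies}\quad
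\Delta(p)\|\psi\|^2\le W<\infty .
\]
Put $r_x=D_{p-k}\psi_x-(D_p\psi)_x$.

\smallskip\noindent\emph{The main term.}
With $\delta=\delta(k)$ and $\omega=\omega(k)$, the inequality
$E(p-k)\|\psi_x\|^2\le q_{p-k}(\psi_x)$ reads
\[
\Bigl(E+\frac\delta2\Bigr)\|\psi_x\|^2\le\frac12\|(D_p\psi)_x+r_x\|^2
+\Bigl[\|\Hf^{1/2}\psi_x\|^2+\Bigl(\omega-\frac\delta2\Bigr)\|\psi_x\|^2\Bigr].
\]
Multiply by $\lambda=2E/(2E+\delta)\in[0,1)$. The bracket is nonnegative by
Lemma~\ref{energy}, so the factor $\lambda$ may be dropped there. For the first
term use $\lambda\|u+r\|^2\le\|u\|^2+\frac{\lambda}{1-\lambda}\|r\|^2$. The result is
\[
E\|\psi_x\|^2\le\frac12\|(D_p\psi)_x\|^2+\frac E\delta\|r_x\|^2
+\|(\Hf^{1/2}\psi)_x\|^2-\frac\delta2\|\psi_x\|^2 .
\]
Integrate over $x$ and apply \eqref{iso} to $\psi$, $D_p\psi$ and $\Hf^{1/2}\psi$.
This gives
\begin{equation}\label{mainterm}
q_p(\psi)\ge E\|\psi\|^2+\frac W2-E\int\frac{\|r_x\|^2}{\delta(x)}\,dx .
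\end{equation}

\noindent\emph{The error.}
Evaluate \eqref{aa} at $S\cup\{x\}$ and distinguish $y\prec x$, $y=x$ and
$y\succ x$. One finds
\[
(a^*(g)\psi)_x=a^*(g)\psi_x+u_x-w_x,\qquad (a(g)\psi)_x=a(g)\psi_x+v_x,
\]
where
\[
u_x=g(x)\Pi_x\psi,\qquad v_x=\int_{y\prec x}g(y)(\psi_y)_x\,dy,\qquad
w_x=a^*(g\,1_{\{y\,:\,y\prec x\}})\psi_x .
\]
The momentum terms in $r_x$ cancel, so $r_x=u_x+v_x-w_x$. Let
\[
\mu=\sup_{t>0}\frac1t\int_{\delta(y)\le t}\frac{|g(y)|^2}{\delta(y)}\,dy,
\qquad\text{so that}\qquad
\int_{y\prec x}\frac{|g(y)|^2}{\delta(y)}\,dy\le\mu\,\delta(x).
\]
Here $\mu\le\Delta(p)^{-2}\int|g|^2dy<\infty$ and $\eta(p)=18E\mu$. Each of the three
terms is now estimated in one line.

By \eqref{iso} and $\psi(\emptyset)=0$ we have
$\|\Pi_x\psi\|^2=\int_{y\succ x}\|\psi_y\|^2dy$. Hence
\[
\int\frac{\|u_x\|^2}{\delta(x)}\,dx
\le\int\|\psi_y\|^2\int_{x\prec y}\frac{|g(x)|^2}{\delta(x)}\,dx\,dy\le\mu W .
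\]
By the Schwarz inequality and \eqref{iso} for $\psi_y$,
\[
\int\frac{\|v_x\|^2}{\delta(x)}\,dx
\le\mu\iint\delta(y)\,\|(\psi_y)_x\|^2\,dy\,dx\le\mu W .
\]
The photon created in $w_x$ is necessarily the softest one, that is,
$(w_x)_y=1_{y\prec x}\,g(y)\psi_x$ and $w_x(\emptyset)=0$. By \eqref{iso} and
$\delta(y)\le\delta(x)$,
\[
\int\frac{\|w_x\|^2}{\delta(x)}\,dx
\le\int\|\psi_x\|^2\int_{y\prec x}\frac{|g(y)|^2}{\delta(y)}\,dy\,dx\le\mu W .
\]
The integral in \eqref{mainterm} is therefore at most $9\mu W$, and
\[
q_p(\psi)-E\|\psi\|^2\ge\tfrac12(1-\eta(p))\,W\ge\gamma\|\psi\|^2 . \qedhere
\]
\end{proof}

Let $\cK$ be the spectral subspace of $H_p$ for the interval $[E,E+\gamma)$.

\begin{lemma}\label{upper}
If $\Delta(p)>0$ and $\eta(p)<1$, then the map $\psi\mapsto\psi(\emptyset)$ from
$\cK$ to $\C^2$ is injective, and $1\le\Tr\Pg\le\dim\cK\le2$.
\end{lemma}

\begin{proof}
Every nonzero $\psi\in\cK$ lies in $\cQ$ and satisfies
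$q_p(\psi)<(E+\gamma)\|\psi\|^2$. By Lemma~\ref{gap}, $\psi(\emptyset)\ne0$. Hence
$\dim\cK\le2$. Since $E$ belongs to the spectrum of $H_p$, it belongs to the
spectrum of the restriction of $H_p$ to $\cK$. This is a finite matrix, so $E$ is
an eigenvalue.
\end{proof}

\subsection{Lower bound}

The next lemma and its proof are taken from \cite{MS,LMS}.

\begin{lemma}\label{lower}
If $\Pg\neq0$, then $\Tr\Pg\ge2$.
\end{lemma}

\begin{proof}
Write $\psi=(\psi_\uparrow,\psi_\downarrow)$ and set
$\vartheta\psi=(-\overline{\psi_\downarrow},\overline{\psi_\uparrow})$, where the bar
is complex conjugation of wave functions. Then $\vartheta$ is antiunitary and
$\vartheta\psi\perp\psi$. It preserves $\cQ$, anticommutes with the three Pauli
matrices, and commutes with the real operators $\Pf$, $A_\varphi$ and $\Hf$. Hence
$\vartheta D_p=-D_p\vartheta$ and $q_p(\vartheta\psi)=q_p(\psi)$. If $\psi$ is a
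ground state, so is $\vartheta\psi$.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{ang}}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{upper} and \ref{lower} give $\Tr\Pg=\dim\cK=2$. In particular
$\cK=\Pg\cH$, so there is no spectrum in $(E,E+\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ang}]
By Lemma~\ref{upper} and Theorem~\ref{main}, $\psi\mapsto\psi(\emptyset)$ is a
bijection from $\Pg\cH$ onto $\C^2$. It intertwines $U_\alpha$ with
$e^{-i\alpha\,n\cdot\sigma/2}$. Let $\psi_\pm$ be the preimages of eigenvectors of
$n\cdot\sigma$ with eigenvalues $\pm1$. Then
$U_\alpha\psi_\pm=e^{\mp i\alpha/2}\psi_\pm$ for all $\alpha$. Thus
$n\cdot J\,\psi_\pm=\pm\frac12\psi_\pm$, and consequently $\psi_+\perp\psi_-$.
\end{proof}

\section{Small photon mass}\label{mass}

The proof of the two theorems of \cite{HS} stated above is complete. We now
check the hypotheses in a range of $e$ and $p$ which does not depend on $\mph$.
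Set
\[
M=\sup_k|\vp(k)|,\qquad L=\int\frac{|\vp(k)|^2}{|k|}\,dk .
\]
Both are finite for the form factors of \cite{HS}, for which $\varphi$ is
integrable and square integrable.

\begin{theorem}\label{uniform}
Suppose that $\omega(k)\ge|k|$, that $M,L<\infty$, and that
\begin{equation}\label{explicit}
\bigl(1+6\sqrt\pi\,M|e|\bigr)\sqrt{|p|^2+Le^2}<1 .
\end{equation}
Then $\Delta(p)>0$ and $\eta(p)<1$, so that the conclusions of
Theorems~\ref{main} and \ref{ang} hold.
\end{theorem}

\begin{proof}
Let $s=\sqrt{|p|^2+Le^2}<1$. A trial vector in $\C^2\otimes\Omega$ gives
$2E(p)\le s^2$. The first bound of Lemma~\ref{energy} implies
$E(p-k)\ge E(p)-\sqrt{2E(p)}\,|k|$, and hence
\[
\delta(k)\ge\omega(k)-s|k|\ge(1-s)\,\omega(k).
\]
Thus $\Delta(p)\ge(1-s)\omega_0>0$. Moreover
\[
\eta(p)\le9e^2s^2\,\sup_{t>0}\frac1t\int_{|k|\le t/(1-s)}\frac{M^2\,dk}{(1-s)|k|^2}
=\frac{36\pi M^2e^2s^2}{(1-s)^2},
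\]
which is less than $1$ by \eqref{explicit}.
\end{proof}

Given $p_0<1$, condition \eqref{explicit} holds for all $|p|\le p_0$ and
$|e|<e_0$, with $e_0>0$ determined by $p_0$, $M$ and $L$. In this range the ground
state is exactly two-fold degenerate for every $\mph>0$, and $\Delta(p)>0$ need not
be assumed.

\end{document}
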